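\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{nolistsep}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cost}{cost}
\newcommand{\cprod}{\mathbin{\square}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\KK}{\mathbb{K}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

\title{\bf Rank-Width of Products of Graphs and\\ Branch-Width of Products of Matroids}
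\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Rank-width is the counterpart of treewidth for dense graphs. Kaul [2026] showed that the treewidth of a strong product is at least the product of the treewidths of its factors. For rank-width we obtain a formula: up to an absolute constant factor, we determine the rank-width of the Cartesian, strong, and direct product of any two graphs in terms of linked sets in the factors. The same formula determines the branch-width of every tensor product of matroids, with constants that do not even depend on the number of factors. For Cartesian products of $d$ graphs it is accurate to within $\mathcal{O}(\sqrt d)$, which is optimal. As an application, rank-width and matroid branch-width satisfy Kaul's inequality up to a constant factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

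Rank-width\footnote{Graphs are finite and simple. A \emph{connectivity function} on a finite set $E$ is a submodular function $\lambda:2^E\to\mathbb{Z}_{\geq0}$ with $\lambda(\emptyset)=0$ and $\lambda(X)=\lambda(\overline X)$, where $\overline X\coloneqq E\setminus X$. A \emph{branch-decomposition} is a tree with leaf set $E$ whose other nodes have degree $3$. Each edge splits $E$ into two sets, which are said to be \emph{displayed}. The \emph{branch-width} $\bw(\lambda)$ is the least $k$ such that some branch-decomposition displays only sets $X$ with $\lambda(X)\leq k$; it is $0$ if $|E|\leq1$. If $A$ is the adjacency matrix of a graph $G$ over $\mathbb{F}_2$, then $\rho_G(X)\coloneqq\rk A[X,\overline X]$, and the \emph{rank-width} of $G$ is $\rw(G)\coloneqq\bw(\rho_G)$. If $M$ is a matroid on $E$ with rank function $r$, then $\lambda_M(X)\coloneqq r(X)+r(\overline X)-r(E)$ and $\bw(M)\coloneqq\bw(\lambda_M)$. Some authors add $1$ to $\lambda_M$.}
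was introduced by Oum and Seymour \cite{OS}, and does for dense graphs what treewidth does for sparse ones. It is at most the treewidth plus one \cite{Oum}, and it is bounded on exactly the classes of bounded clique-width. Kaul \cite{Kaul} recently answered a question of Hickingbotham and Wood \cite{HW} by proving
\begin{equation}
\label{eq:kaul}
\tw(G\boxtimes H)+1\geq(\tw(G)+1)(\tw(H)+1).
\end{equation}
Such an inequality can be far from tight, since paths have width $1$ and their products have unbounded width. This paper determines the width of a product up to a constant factor, for the rank-width of graphs and for the branch-width of matroids.

We consider three products on $V(G)\times V(H)$. Two vertices are adjacent in the \emph{Cartesian product} $G\cprod H$ if they are equal in one coordinate and adjacent in the other. They are adjacent in the \emph{direct product} $G\times H$ if they are adjacent in both coordinates. The \emph{strong product} $G\boxtimes H$ is the union of these two graphs.

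A single formula covers all our results. A \emph{system} $\cS=(M,\lambda)$ consists of a matroid $M$, with rank function $r$, and a connectivity function $\lambda$ on its ground set, such that $\lambda_M\leq\lambda\leq r$. For $0<\alpha\leq1$, a set $W$ is \emph{$\alpha$-linked} in $\cS$ if it is independent in $M$ and
\[\lambda(X)\geq\alpha\min\{|W\cap X|,|W\setminus X|\}\quad\text{for every set }X.\]
This adapts the well-linked sets of \cite{OS,CKS}. Let $w_{\cS}(\alpha)$ be the maximum size of an $\alpha$-linked set, and define
\[\tau(\cS_1,\dots,\cS_d)\coloneqq\max_{0<\alpha\leq1}\ \alpha\prod_{i=1}^d w_{\cS_i}(\alpha).\]

A matrix $A$ gives a system $\cS(A)$, which consists of the matroid of its rows and the function
\[\kappa_A(X)\coloneqq\min_Y\big(\rk A[X,\overline Y]+\rk A[\overline X,Y]\big),\]
where $Y$ ranges over sets of columns. A graph $G$ with adjacency matrix $A$ gives three systems. In $G^{\square}$, every set of vertices is independent and $\lambda=\rho_G$. The other two are $G^{\times}\coloneqq\cS(A)$ and $G^{\boxtimes}\coloneqq\cS(A+I)$. Here is our main result.

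\begin{theorem}
\label{thm:two}
For all graphs $G$ and $H$ and each $*\in\{\square,\boxtimes,\times\}$,
\[\rw(G*H)+1=\Theta\big(\tau(G^*,H^*)+1\big),\]
where the implied constants are absolute.
\end{theorem}

For example, a connected $n$-vertex graph $G$ of bounded rank-width has $w_{G^\square}(\alpha)=\Theta(\min\{n,1/\alpha\})$. So the Cartesian product of two such graphs, with $m\geq2$ and $n\geq 2$ vertices, has rank-width $\Theta(\min\{m,n\})$. This agrees with Jel\'inek's theorem \cite{Jelinek} that the $n\times n$-grid has rank-width $n-1$.

Theorem~\ref{thm:two} is the case $d=2$ of the next two theorems. The first is proven in Section~\ref{sec:cartesian}.

\begin{theorem}
\label{thm:cartesian}
For all graphs $G_1,\dots,G_d$, if $\tau\coloneqq\tau(G_1^\square,\dots,G_d^\square)$, then
\[\frac{\tau}{256\sqrt d}-1\leq\rw(G_1\cprod\cdots\cprod G_d)\leq504\,\tau.\]
\end{theorem}

The closest earlier result is due to Cam, Gavoille, Le Borgne, and Martiel \cite{Cam}. For connected factors with $n_1,\dots,n_d\geq2$ vertices, they proved the lower bound $\Omega(\prod_i n_i/(\sum_i n_i^2)^{1/2})$. Our proof gives $\Omega(\prod_i|W_i|/(\sum_i\alpha_i^{-2})^{1/2})$ for arbitrary $\alpha_i$-linked sets $W_i$. Up to the constant, their bound is the case $W_i=V(G_i)$ and $\alpha_i=2/n_i$. They also showed that the $d$-dimensional hypercube has rank-width $\Theta(2^d/\sqrt d)$. Since $\tau=2^d$ for the hypercube, the factor $\sqrt d$ in Theorem~\ref{thm:cartesian} cannot be improved.

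The second theorem is proven in Section~\ref{sec:kronecker}. We know of no earlier bound of comparable generality for these products.

\begin{theorem}
\label{thm:kronecker}
For all graphs $G_1,\dots,G_d$ and $*\in\{\boxtimes,\times\}$, if $\tau\coloneqq\tau(G_1^*,\dots,G_d^*)$, then
\[\frac{\tau}{81d}-1\leq\rw(G_1*\cdots*G_d)\leq7056\,\tau+2.\]
\end{theorem}

Now consider matroids. A \emph{tensor product} of $M$ and $N$ is a matroid $P$ on $E(M)\times E(N)$ with $r_P(X\times Y)=r_M(X)r_N(Y)$ for all $X$ and $Y$ (see \cite{LV} and \cite[Theorem 3.13]{Berczi}). A tensor product of $M_1,\dots,M_d$ is obtained by multiplying in one factor at a time. The basic example is the matroid represented by a Kronecker product of representations. In general, tensor products need not exist or be unique, and they can be non-representable even when the factors are uniform \cite{LV,Tyomkyn}. Section~\ref{sec:tensor} shows that the choice of tensor product affects the branch-width by at most a constant factor.

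\begin{theorem}
\label{thm:tensor}
For every tensor product $P$ of matroids $M_1,\dots,M_d$, if $\tau\coloneqq\tau\big((M_1,\lambda_{M_1}),\dots,(M_d,\lambda_{M_d})\big)$, then
\[\tfrac1{14}\tau-1\leq\bw(P)\leq504\,\tau.\]
\end{theorem}

Note that the constants are independent of $d$. Taking $\alpha=1$ in the formula leads to the following analogues of \eqref{eq:kaul}, which are deduced in Section~\ref{sec:applications}.

\begin{corollary}
\label{cor:product}
There exists $c>0$ such that $\rw(G*H)\geq c\rw(G)\rw(H)-1$ for all graphs $G$ and $H$ and each $*\in\{\square,\boxtimes,\times\}$. Every tensor product $P$ of matroids $M_1,\dots,M_d$ satisfies $\bw(P)\geq\frac1{14}\prod_i\bw(M_i)-1$.
\end{corollary}

Hickingbotham and Wood \cite{HW} also asked whether the treewidth of $G\boxtimes H$ is at most a constant times that of $G\cprod H$, and Kaul \cite{Kaul} repeats the question. The formula settles the corresponding question for rank-width.

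\begin{corollary}
\label{cor:compare}
For all graphs $G$ and $H$, both $\rw(G\boxtimes H)$ and $\rw(G\times H)$ are in $\mathcal{O}(\rw(G\cprod H)+1)$.
\end{corollary}

The strong product can be much narrower, since $\rw(K_n\boxtimes K_n)=1$ and $\rw(K_n\cprod K_n)=\Theta(n)$ for $n\geq2$.

\section{An Upper Bound for All Products}
\label{sec:upper}

This section proves Theorem~\ref{thm:upper} below, which is the source of all our upper bounds.

Let $\cS_1,\dots,\cS_d$ be systems, where $\cS_i$ has ground set $E_i$, rank function $r_i$, and connectivity function $\lambda_i$. A \emph{box} is a set $X=X_1\times\dots\times X_d$ with \emph{sides} $X_i\subseteq E_i$. Define
\[\vol(X)\coloneqq\prod_ir_i(X_i)\quad\text{and}\quad\cost(X)\coloneqq\sum_i\lambda_i(X_i)\prod_{j\neq i}r_j(X_j).\]

\begin{theorem}
\label{thm:upper}
Let $\Lambda$ be a connectivity function on $E_1\times\dots\times E_d$. Suppose that every box $X$ satisfies $\Lambda(X)\leq3\cost(X)$, and $\Lambda(Z)\leq\vol(X)$ for all $Z\subseteq X$. Then $\bw(\Lambda)\leq504\,\tau(\cS_1,\dots,\cS_d)$.
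\end{theorem}

We first collect some standard tools. For a connectivity function $\lambda$, each of $\lambda(X\cap S)$ and $\lambda(X\setminus S)$ is at most $\lambda(X)+\lambda(S)$. Adding $\lambda(X\cap S)\leq\lambda(X)+\lambda(S)-\lambda(X\cup S)$ to $\lambda(X\setminus S)\leq\lambda(X\cup S)+\lambda(S)$ gives
\begin{equation}
\label{eq:split}
\lambda(X\cap S)+\lambda(X\setminus S)\leq\lambda(X)+2\lambda(S).
\end{equation}
In a matroid, $\sqcap(X,Y)\coloneqq r(X)+r(Y)-r(X\cup Y)$ is non-decreasing in both arguments. The next fact follows by taking a minimal displayed set that contains at least $m$ elements of $W$.

\begin{fact}
\label{fact:balanced}
Let $W\subseteq E$ and let $m$ be an integer with $1\leq m<|W|$. Every branch-decomposition displays a set $X$ with $m\leq|X\cap W|\leq\max\{1,2m-2\}$. In particular, if $|W|\geq2$, then it displays a set $X$ with $\frac13\leq|X\cap W|/|W|\leq\frac23$.
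\end{fact}

A \emph{tangle} of order $\theta\geq 1$ is a family $\cT$ of sets $X$ with $\lambda(X)<\theta$ such that:
\begin{itemize}
\item if $\lambda(X)<\theta$, then $X\in\cT$ or $\overline X\in\cT$;
\item no three members of $\cT$, not necessarily distinct, have union $E$;
\item no member of $\cT$ is the complement of a singleton.
\end{itemize}

\begin{theorem}[\cite{RS,GGRW}]
\label{thm:duality}
If $\bw(\lambda)\geq1$, then $\lambda$ has a tangle of order $\bw(\lambda)$.
\end{theorem}

Call $X$ \emph{large} if $\overline X\in\cT$. Then $E$ is large, and the following hold.
\begin{enumerate}[label=(L\arabic*)]
\item If a large set is partitioned into two sets with $\lambda<\theta$, then one of them is large.
\item Every large set has a subset $Z$ with $\lambda(Z)\geq\theta$.
\end{enumerate}
Indeed, (L1) follows from the first two axioms. If (L2) failed, then repeated use of (L1) would give a large set of size at most $1$, which the axioms forbid.

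The next lemma is a version of the tangle matroid construction \cite{RS,GGRW}. It is needed in Sections~\ref{sec:kronecker} and~\ref{sec:applications}.

\begin{lemma}
\label{lem:linked}
Every system $\cS=(M,\lambda)$ satisfies $w_{\cS}(1)\geq\bw(\lambda)$.
\end{lemma}

\begin{proof}
We may assume that $\theta\coloneqq\bw(\lambda)\geq1$. Let $\cT$ be a tangle of order $\theta$. Choose an independent set $W$ that is maximal subject to $|W\cap U|\leq\lambda(U)$ for all $U\in\cT$. Any $\theta$ elements of $W$ form a $1$-linked set, so suppose that $|W|<\theta$.

Call $U\in\cT$ \emph{tight} if $|W\cap U|=\lambda(U)$. Let $U$ and $U'$ be tight. Either $U\cap U'\in\cT$ or $\lambda(U\cap U')\geq\theta$, and in both cases $\lambda(U\cap U')\geq|W\cap U\cap U'|$. So $\lambda(U\cup U')\leq|W\cap(U\cup U')|<\theta$, which shows that $U\cup U'$ is in $\cT$ and is tight. Hence the union $U$ of all tight sets is tight. By maximality, $W$ spans $\overline U$. Thus $\overline U$ is a large set of rank less than $\theta$. Since $\lambda\leq r$, this contradicts (L2).
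\end{proof}

The following lemma lets us shrink one side of a box by an arbitrarily large factor while keeping its boundary under control.

\begin{lemma}
\label{lem:core}
Let $\cS=(M,\lambda)$ be a system, let $\alpha\in\{\frac12,\frac14,\frac18,\dots\}$, and let $k\geq4\alpha w_{\cS}(\alpha)$ be real. Every non-empty set $X$ with $\lambda(X)\leq k$ can be partitioned into two sets such that each part $U$ satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item $U\neq X$ and $\lambda(U)\leq k$;
\item $r(U)\leq w_{\cS}(\alpha)$ and $\lambda(U)\leq2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ has no partition into two non-empty sets with $\lambda\leq k$. Choose an independent set $W\subseteq X$ that is maximal subject to
\begin{equation}
\label{eq:constraint}
|W\cap U|\leq\lambda(U)/(2\alpha)\quad\text{for every proper subset $U$ of $X$.}
\end{equation}
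We show that $W$ is $\alpha$-linked. It suffices to consider sets $S$ for which $X\cap S$ and $X\setminus S$ are non-empty. One of these two sets has $\lambda>k\geq\lambda(X)$. By \eqref{eq:split}, the other one, say $U$, has $\lambda(U)\leq2\lambda(S)$. Then $\lambda(S)\geq\alpha|W\cap U|$, as required. Hence $|W|\leq w_{\cS}(\alpha)$.

Call a proper subset $U$ of $X$ \emph{tight} if equality holds in \eqref{eq:constraint}. Then $\lambda(U)\leq k/2$. Two tight sets $U$ and $U'$ cannot have union $X$, as otherwise the partition $(U,U'\setminus U)$ contradicts our assumption. So $U\cup U'$ is tight by submodularity. As $\emptyset$ is tight, the union $U$ of all tight sets is tight, and satisfies (a). Both sides of \eqref{eq:constraint} are integers, so $W$ spans $X\setminus U$ by maximality. Also $\lambda(X\setminus U)\leq\lambda(X)+\lambda(U)\leq2k$. Thus $X\setminus U$ satisfies (b).
\end{proof}

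\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $\tau\coloneqq\tau(\cS_1,\dots,\cS_d)$ and $w_i\coloneqq w_{\cS_i}$. Suppose for a contradiction that $\Lambda$ has a tangle of order $\theta>504\tau$. By (L2), every large box has volume at least $\theta$. In particular each factor has positive rank, so $\tau\geq1$. By (L1):
\begin{equation}
\label{eq:rule}
\parbox{0.85\textwidth}{if a large box is split into two boxes of cost at most $168\tau$, then one of them is large.}
\end{equation}
The ground set is a large box of cost $0$. Among the large boxes of cost at most $48\tau$, choose $X$ of minimum volume. Let
\[V_i\coloneqq\prod_{j\neq i}r_j(X_j)\quad\text{and}\quad V_i(\alpha)\coloneqq\prod_{j\neq i}\min\{r_j(X_j),w_j(\alpha)\}.\]
Call $\alpha\in\{\frac12,\frac14,\dots\}$ \emph{good} if $V_i(\alpha)\leq V_i/6$ for every $i$.

\begin{claim}
There is a good $\beta$ and a large box $Y\subseteq X$ such that $\sum_j\lambda_j(Y_j)V_j\leq144\tau$ and $\beta\vol(Y)\leq12\tau$.
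\end{claim}

\begin{proof}[Subproof]
If every $\alpha$ is good, take $Y=X$ and $\beta$ sufficiently small. Otherwise, let $\alpha$ be the largest value that is not good. Then $V_i<6\prod_{j\neq i}w_j(\alpha)$ for some $i$, so $\alpha w_i(\alpha)V_i\leq6\tau$. Let $k\coloneqq48\tau/V_i$. Then $k\geq4\alpha w_i(\alpha)$ and $k\geq\lambda_i(X_i)$.

For $U\subseteq X_i$, let $X[U]$ be the box obtained from $X$ by replacing $X_i$ with $U$. If $\lambda_i(U)\leq2k$, then
\[\cost(X[U])\leq\lambda_i(U)V_i+\sum_{j\neq i}\lambda_j(X_j)V_j\leq144\tau.\]
Choose a minimal $U_0\subseteq X_i$ such that $\lambda_i(U_0)\leq k$ and $X[U_0]$ is large, and partition $U_0$ by Lemma~\ref{lem:core}. By \eqref{eq:rule}, $Y\coloneqq X[U]$ is large for one part $U$. Minimality rules out (a), so $U$ satisfies (b). Hence $\alpha\vol(Y)\leq\alpha w_i(\alpha)V_i\leq6\tau$. Since $\vol(Y)\geq\theta>12\tau$, we have $\alpha<\frac12$. So $\beta\coloneqq2\alpha$ is good.
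\end{proof}

Starting from $Z=Y$, repeat the following step while some side has $r_j(Z_j)>w_j(\beta)$. A basis $B$ of $Z_j$ is not $\beta$-linked, so there is a set $S$ with $\lambda_j(S)<\beta m$, where $m\coloneqq\min\{|B\cap S|,|B\setminus S|\}$. Split $Z_j$ into $Z_j\cap S$ and $Z_j\setminus S$. Each part has rank at least $m$. By the monotonicity of $\sqcap$, the two ranks sum to at most $r_j(Z_j)+\lambda_j(S)$. So each part $U$ has $r_j(Z_j)-r_j(U)\geq m/2>0$, and
\[\lambda_j(U)-\lambda_j(Z_j)\leq\lambda_j(S)\leq2\beta\big(r_j(Z_j)-r_j(U)\big).\]
Multiply this by the ranks of the other sides, which never increase later. We see that the step adds at most $2\beta$ times its loss of volume to the cost of any subsequent box. Thus every box $Z$ produced by a sequence of these steps satisfies
\begin{equation}
\label{eq:invariant}
\cost(Z)\leq\sum_j\lambda_j(Y_j)\prod_{\ell\neq j}r_\ell(Z_\ell)+2\beta\vol(Y).
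\end{equation}
By the claim, this is at most $168\tau$. So by \eqref{eq:rule} we can continue with a large box after every step.

When the process stops, $r_j(Z_j)\leq\min\{r_j(X_j),w_j(\beta)\}$ for every $j$. Since $\beta$ is good, \eqref{eq:invariant} gives $\cost(Z)\leq144\tau/6+24\tau=48\tau$. Moreover $\vol(Z)\leq r_1(X_1)V_1(\beta)\leq\vol(X)/6$. This contradicts the choice of $X$. Theorem~\ref{thm:duality} completes the proof.
\end{proof}

\section{Rank-Width of a Cartesian Product}
\label{sec:cartesian}

This section proves Theorem~\ref{thm:cartesian}. The lower bound is an induction on $d$, in the spirit of the tensorisation of Cheeger's inequality by Bobkov and Houdr\'e \cite{BH97}. The next lemma, a consequence of Gaussian elimination, takes the place of the co-area formula. We regard the empty matrix as non-singular, and write $\{a>t\}$ for $\{x:a(x)>t\}$.

\begin{lemma}
\label{lem:coarea}
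Let $A$ be the adjacency matrix of a graph $G$, and let $a^-\leq a^+$ be real functions on $V(G)$. Then there are disjoint sets $P,Q\subseteq V(G)$ such that $A[P,Q]$ is non-singular and
\[\sum_{x\in P}a^-(x)-\sum_{x\in Q}a^+(x)\geq\frac14\int_{\mathbb{R}}\rk A[\{a^->t\},\{a^+\leq t\}]\,dt.\]
\end{lemma}

\begin{proof}
Choose $S\subseteq V(G)$ uniformly at random, and let $B\coloneqq A[S,\overline S]$. Keeping each row of a matrix with probability $\frac12$ retains at least half its rank in expectation, and likewise for columns. The sets $\{a^->t\}$ and $\{a^+\leq t\}$ are disjoint, so the relevant rows and columns are kept independently. Hence we may fix $S$ so that the integral for $B$ is at least a quarter of the integral for $A$.

We show, by induction on the size of an arbitrary matrix $B$, that for some non-singular $B[P,Q]$ the left-hand side equals the integral for $B$. Sort the rows by decreasing $a^-$ and the columns by increasing $a^+$. The submatrices in the integral are then top-left corners. If no non-zero entry $(x,y)$ has $a^-(x)>a^+(y)$, take $P=Q=\emptyset$. Otherwise, choose such an entry with no other non-zero entry weakly above it and weakly to its left. Clear the rest of column $y$ using row $x$, and then the rest of row $x$ using column $y$. These operations add multiples of rows and columns only to later ones, so every top-left corner keeps its rank.

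The result is the direct sum of the entry $(x,y)$ and its Schur complement $B'$. The entry contributes $a^-(x)-a^+(y)$ to the integral. Apply induction to $B'$, and add $x$ to $P$ and $y$ to $Q$.
\end{proof}

\begin{lemma}
\label{lem:cartesian}
Let $W_i$ be $\alpha_i$-linked in $G_i^\square$ for each $i$, and suppose that $N\coloneqq\prod_i|W_i|\geq2$. Then
\[\rw(G_1\cprod\cdots\cprod G_d)\geq\frac{N}{256\,(\sum_i\alpha_i^{-2})^{1/2}}.\]
\end{lemma}

\begin{proof}
Let $K$ be the adjacency matrix of the product and let $\rho$ be its cut-rank function. Take independent indeterminates $z_{i,x}$ for $x\in V(G_i)$. Let $D$ be the diagonal matrix with entry $\sum_iz_{i,x_i}$ at $(x_1,\dots,x_d)$, and define
\[f_d(Z)\coloneqq\rk\,(DK-KD)[Z,\overline Z]\leq2\rho(Z).\]
In $DK-KD$, an edge that changes coordinate $i$ from $x$ to $x'$ has entry $z_{i,x}-z_{i,x'}$. Fix $0<\beta\leq\min_i\alpha_i/16$. We prove by induction on $d$, allowing $N=1$, that if $Z$ contains a fraction $p$ of $\prod_iW_i$, then
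\begin{equation}
\label{eq:induction}
f_d(Z)\geq\beta N\big(p(1-p)-\epsilon_d\big),\quad\text{where }\epsilon_d\coloneqq24\beta^2\sum_{i\leq d}\alpha_i^{-2}.
\end{equation}
For $d=0$ the product is one vertex, and $p(1-p)=0$.

Let $d\geq1$. Write $W\coloneqq W_d$, $n\coloneqq|W|$, $\alpha\coloneqq\alpha_d$, $W'\coloneqq\prod_{i<d}W_i$, and $N'\coloneqq N/n$. Let $A$ be the adjacency matrix of $G_d$. Let $Z_x\coloneqq\{y:(y,x)\in Z\}$ for $x\in V(G_d)$, and let $Z^y\coloneqq\{x:(y,x)\in Z\}$. Define $a(x)\coloneqq|Z_x\cap W'|/N'$. Apply Lemma~\ref{lem:coarea} to $a^\pm\coloneqq a\pm\beta\mathbf{1}_W$ to obtain $P$ and $Q$, and let $\Gamma\geq0$ be the left-hand side in that lemma. Let $R\coloneqq V(G_d)\setminus(P\cup Q)$.

Substitute $z_{d,x}=1$ for $x\in P$, and $z_{d,x}=0$ otherwise. This does not increase ranks. Keep the rows with last coordinate in $R\cup P$, and the columns with last coordinate in $R\cup Q$. The $(R,Q)$-block is zero, and the $(R,R)$-block and the $(P,Q)$-block are both block-diagonal. Therefore
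\[f_d(Z)\geq\sum_{x\in R\cap W}f_{d-1}(Z_x)+\sum_{y\in W'}\rk A[P\cap Z^y,Q\setminus Z^y].\]
As $A[P,Q]$ is non-singular, the term for $y$ is at least $|P\cap Z^y|-|Q\cap Z^y|$. So the second sum is at least $N'(\Gamma+\beta|W\setminus R|)$. Let $v$ be the variance of $a$ on $W$; its mean is $p$. By induction,
\begin{equation}
\label{eq:step}
f_d(Z)\geq N'\Gamma+\beta N'\sum_{x\in W}\big(a(x)(1-a(x))-\epsilon_{d-1}\big)=\beta N\Big(p(1-p)-\epsilon_{d-1}-v+\frac{\Gamma}{\beta n}\Big).
\end{equation}

It remains to bound $v$. Let $\mu$ be the uniform probability measure on $W$, let $t_0\in[0,1]$ be a median of $a$ under $\mu$, and let $\sigma\coloneqq(\int(a-t_0)^2d\mu)^{1/2}$. Since $W$ is $\alpha$-linked, and deleting a row or column lowers a rank by at most $1$,
\[\tfrac1n\rk A[\{a^->t\},\{a^+\leq t\}]\geq\alpha\min\{\mu(a>t),\mu(a\leq t)\}-\mu(|a-t|\leq\beta).\]
Multiply by $|t-t_0|\leq1$ and integrate over $t\in[0,1]$. The first term on the right gives $\alpha\sigma^2/2$. The second gives at most $2\beta\int(|a-t_0|+\beta)\,d\mu\leq2\beta(\sigma+\beta)$. Using $2\beta\sigma\leq\alpha\sigma^2/4+4\beta^2/\alpha$, we obtain
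\[\frac{4\Gamma}{n}\geq\frac{\alpha\sigma^2}{2}-2\beta\sigma-2\beta^2\geq\frac{\alpha\sigma^2}{4}-\frac{6\beta^2}{\alpha}.\]
Since $\beta\leq\alpha/16$, it follows that $v\leq\sigma^2\leq\Gamma/(\beta n)+24\beta^2/\alpha^2$. With \eqref{eq:step}, this proves \eqref{eq:induction}.

Now take $\beta\coloneqq\frac1{16}(\sum_i\alpha_i^{-2})^{-1/2}$, so that $\epsilon_d=\frac3{32}$. By Fact~\ref{fact:balanced}, every branch-decomposition displays a set $Z$ with $p(1-p)\geq\frac29$. As $\frac29-\frac3{32}>\frac18$, we have $\rho(Z)\geq f_d(Z)/2\geq\beta N/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cartesian}]
The lower bound is trivial if $\tau\leq1$. Otherwise, apply Lemma~\ref{lem:cartesian} to a value $\alpha$ and sets $W_i$ that attain $\tau$.

For the upper bound, consider a box $X$. The edges that leave $X$ in coordinate $i$ form a matrix of rank $\rho_{G_i}(X_i)\prod_{j\neq i}|X_j|$. Summing over $i$ gives $\rho(X)\leq\cost(X)$. Also $\rho(Z)\leq|Z|\leq\vol(X)$ for $Z\subseteq X$. So Theorem~\ref{thm:upper} applies.
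\end{proof}

\section{Rank-Width of Strong and Direct Products}
\label{sec:kronecker}

This section proves Theorem~\ref{thm:kronecker}, by working with Kronecker products of matrices.

Let $\KK$ be a field. For $u\in\KK^C$ and $Y\subseteq C$, let $u|_Y$ be obtained by setting the coordinates outside $Y$ to zero. For subspaces $U,U'\subseteq\KK^C$, define
\[\kappa(U,U')\coloneqq\min_{Y\subseteq C}\big(\dim U|_{\overline Y}+\dim U'|_Y\big).\]
Then $\dim(U\cap U')\leq\kappa(U,U')\leq\dim U$. If $U$ and $U'$ are spanned by the rows of $A$ in $X$ and in $\overline X$ respectively, then $\kappa_A(X)=\kappa(U,U')$. The expression minimised in $\kappa_A$ is the connectivity function of the matroid represented by $[I\mid A]$, evaluated at $X\cup Y$. Minimising over $Y$ preserves symmetry and submodularity. Hence $\cS(A)$ is indeed a system.

The next fact follows from the Cauchy--Binet formula and Edmonds' matroid intersection theorem \cite{Edmonds}.

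\begin{fact}
\label{fact:edmonds}
For every diagonal matrix $D$, the bilinear form $u^{\mathsf T}Du'$ has rank at most $\kappa(U,U')$ on $U\times U'$. Equality holds if $U$ and $U'$ have bases with entries in a subfield over which the diagonal entries of $D$ are algebraically independent.
\end{fact}

Lower bounds on the treewidth of products, such as those in \cite{Wood,HW,Kaul}, add up the contributions of disjoint copies of one factor. In a Kronecker product the ranks contributed by different copies can cancel. The next lemma shows that, for $\kappa$, only a constant factor is lost.

\begin{lemma}
\label{lem:fibre}
Let $A$ and $B$ be matrices over a field $\mathbb{F}$, and let $J$ be an independent set of rows of $B$. For a set $Z$ of rows of $A\otimes B$, let $Z_y\coloneqq\{x:(x,y)\in Z\}$. Then
\[\sum_{y\in J}\kappa_A(Z_y)\leq9\,\kappa_{A\otimes B}(Z).\]
\end{lemma}

\begin{proof}
Deleting rows or columns does not increase $\kappa$. So we may assume that $B$ is non-singular, with rows $(b_y)_{y\in J}$. Let $(b_y^*)$ be the dual basis under the standard bilinear form, and let $k\coloneqq\kappa_{A\otimes B}(Z)$. Let $C$ be the set of columns of $A$. Let $D$ and $D'$ be diagonal $C\times C$ matrices of independent indeterminates, and work over $\KK\coloneqq\mathbb{F}(D,D')$.

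Let $L$ be the row space of $A$. Let $U_y$ and $U_y'$ be spanned by the rows in $Z_y$ and in $\overline{Z_y}$, so $U_y+U_y'=L$. By Fact~\ref{fact:edmonds}, the form $D$ is non-degenerate on $L$. Let $N_y$ and $N_y'$ be the orthogonal complements of $U_y$ and $U_y'$ in $L$ under $D$. They are defined over $\mathbb{F}(D)$. Put
\[\cU\coloneqq\bigoplus_yU_y\otimes b_y,\qquad\cU'\coloneqq\bigoplus_yU'_y\otimes b_y,\qquad\cN\coloneqq\bigoplus_yN_y\otimes b_y^*.\]
Then $k=\kappa(\cU,\cU')$. The space $\cU+\cU'$ is the whole row space of $A\otimes B$. On this space $D\otimes I$ is non-degenerate, and $\cN$ is the orthogonal complement of $\cU$. Since $D\otimes I$ has rank at most $k$ on $\cU\times\cU'$,
\[\dim(\cU'\cap\cN)\geq\dim\cU'-k\geq\dim\cN-k.\]
The form $D'\otimes I$ also has rank at most $k$ on $\cU\times\cU'$, and hence rank at most $2k$ on $\cU\times\cN$. On $\cU\times\cN$ it is block-diagonal, with the form $D'$ on $U_y\times N_y$ as its blocks. So Fact~\ref{fact:edmonds} gives $\sum_y\kappa(U_y,N_y)\leq2k$. By symmetry, $\sum_y\kappa(U'_y,N'_y)\leq2k$. Also $\sum_y\dim(U_y\cap U_y')=\dim(\cU\cap\cU')\leq k$. It therefore suffices to prove the following for each $y$, where we omit the subscript:
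\begin{equation}
\label{eq:onefibre}
\kappa(U,U')\leq2s+2s'+\dim(U\cap U'),\quad\text{where }s\coloneqq\kappa(U,N)\text{ and }s'\coloneqq\kappa(U',N').
\end{equation}

Let $Y$ attain the minimum in $\kappa(U,N)$. Let $U_0$ consist of the vectors of $U$ supported on $Y$, and let $N_0$ consist of the vectors of $N$ supported on $\overline Y$. As $\dim U+\dim N=\dim L$, the space $L_0\coloneqq U_0\oplus N_0$ has codimension $s$ in $L$. Note that $v|_Y\in U$ for all $v\in L_0$. Define $Y'$, $U_0'$, and $L_0'$ from $(U',N')$ in the same way. Then
\[T\coloneqq\{v\in U_0'\cap L_0:v|_Y\in L_0'\}\]
has codimension at most $s'+s+s'$ in $U'$. Let $v\in T$ and $u\coloneqq v|_Y\in U$. Since $u$ is supported on $Y'$ and lies in $L_0'$, we have $u=u|_{Y'}\in U'$. Thus $T|_Y\subseteq U\cap U'$, and so $\dim U'|_Y\leq s+2s'+\dim(U\cap U')$. Together with $\dim U|_{\overline Y}\leq s$, this proves \eqref{eq:onefibre}.
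\end{proof}

Next we compare $\kappa$ with cut-rank.

\begin{lemma}
\label{lem:compare}
Let $A$ be a matrix over $\mathbb{F}_2$ that agrees with the adjacency matrix of a graph $G$ off the diagonal. Then $\kappa_A\leq2\rho_G$ and $\rw(G)\leq14\bw(\kappa_A)+2$.
\end{lemma}

\begin{proof}
The first inequality follows by taking $Y=X$. Let $b\coloneqq\bw(\kappa_A)$, and suppose that $\rw(G)\geq14b+3$. By Lemma~\ref{lem:linked}, $G^\square$ has a $1$-linked set $W$ with $|W|\geq14b+3$. Apply Fact~\ref{fact:balanced} with $m=2b+1$ to an optimal branch-decomposition for $\kappa_A$. From $W$ we obtain a set $X_1$, and from $W\setminus X_1$ a set $X'$. Let $X_2\coloneqq X'\setminus X_1$. For $i\in\{1,2\}$, we have $\kappa_A(X_i)\leq ib$ and $2b+1\leq|W\cap X_i|\leq4b+1$.

Let $Y_i$ attain the minimum in $\kappa_A(X_i)$. Since $A$ is symmetric,
\[\rho_G(X_i\cup Y_i)\leq\rk A[X_i,\overline{Y_i}]+\rk A[Y_i,\overline{X_i}]\leq ib<|W\cap X_i|.\]
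So at most $ib$ elements of $W$ lie outside $X_i\cup Y_i$. Hence $|W\cap Y_1\cap Y_2|\geq|W|-(8b+2)-3b\geq3b+1$. Choose $S\subseteq W\cap Y_1\cap Y_2$ of size $3b+1$. Since $W$ is $1$-linked, $\rho_G(S)\geq3b+1$. However $\overline{X_1}\cup\overline{X_2}=V(G)$, so $\rho_G(S)\leq\rk A[\overline{X_1},Y_1]+\rk A[\overline{X_2},Y_2]\leq3b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kronecker}]
Let $A_i$ be the matrix that defines $G_i^*$, and let $K\coloneqq A_1\otimes\dots\otimes A_d$. Off the diagonal, $K$ is the adjacency matrix of $G\coloneqq G_1*\dots*G_d$.

For the lower bound we may assume that $\tau>1$. Choose $\alpha$ and $\alpha$-linked sets $W_i$ with $\tau=\alpha\prod_i|W_i|$. By Fact~\ref{fact:balanced}, every branch-decomposition displays a set $Z$ that contains a fraction $p\in[\frac13,\frac23]$ of $\prod_iW_i$. For $y\in\prod_{j\neq i}W_j$, let $Z_{i,y}\subseteq V(G_i)$ be the corresponding slice of $Z$, and let $p_{i,y}\coloneqq|Z_{i,y}\cap W_i|/|W_i|$. The Efron--Stein inequality says that the variance of a function of independent variables is at most the sum of its expected variances in each variable. So $p(1-p)\leq\sum_i\mathbb{E}_y\,p_{i,y}(1-p_{i,y})$. The rows $\prod_{j\neq i}W_j$ of $\bigotimes_{j\neq i}A_j$ are independent. Therefore Lemmas~\ref{lem:fibre} and~\ref{lem:compare} give
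\[\tfrac29\tau\leq\sum_i\sum_y\alpha|W_i|\,p_{i,y}(1-p_{i,y})\leq\sum_i\sum_y\kappa_{A_i}(Z_{i,y})\leq9d\,\kappa_K(Z)\leq18d\,\rho_G(Z).\]

For the upper bound we apply Theorem~\ref{thm:upper} to $\kappa_K$. The rows in a box $X$ have rank $\vol(X)$, so $\kappa_K(Z)\leq\vol(X)$ for $Z\subseteq X$. To prove $\kappa_K(X)\leq3\cost(X)$, we may thus assume that $\cost(X)<\vol(X)$. Let $n_i\coloneqq r_i(X_i)$, let $Y_i$ attain the minimum in $\kappa_{A_i}(X_i)$, and let $Y\coloneqq\prod_iY_i$. Write $s_i\coloneqq\rk A_i[X_i,\overline{Y_i}]$ and $t_i\coloneqq\rk A_i[\overline{X_i},Y_i]$. The columns $Y_j$ have rank at most $n_j+t_j$, and $\sum_jt_j/n_j<1$. Every point outside a box lies outside one of its sides, so
\[\rk K[X,\overline Y]\leq\sum_is_i\prod_{j\neq i}n_j\quad\text{and}\quad\rk K[\overline X,Y]\leq\sum_it_i\prod_{j\neq i}(n_j+t_j)\leq3\sum_it_i\prod_{j\neq i}n_j.\]
Thus $\kappa_K(X)\leq3\cost(X)$. Hence $\bw(\kappa_K)\leq504\tau$, and $\rw(G)\leq7056\tau+2$ by Lemma~\ref{lem:compare}.
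\end{proof}

\section{Branch-Width of a Tensor Product}
\label{sec:tensor}

This section proves Theorem~\ref{thm:tensor}. To obtain constants independent of $d$, we turn a linked set into a certificate that passes to products without loss.

Fix $0<\alpha\leq1$ and let $q\coloneqq1+\alpha/2$. The function $m(t)\coloneqq t/(t+q(1-t))$ is an increasing convex bijection of $[0,1]$. Let
\[\Omega\coloneqq\big\{(a,b)\in[0,1]^2:a+b-1\geq\tfrac\alpha2(1-a)(1-b)\big\}=\big\{(a,b)\in[0,1]^2:1-b\leq m(a)\big\}.\]
The function $m$ and the next lemma come from the dimension-free isoperimetry of the logistic distribution, studied by Bobkov and Houdr\'e \cite{Bobkov,BH00}. We include a proof.

\begin{lemma}
\label{lem:logistic}
Every non-increasing step function $\varphi:[0,1]\to[0,1]$ satisfies $\int_0^1m(\varphi(t))\,m'(t)\,dt\leq m\big(\int_0^1\varphi\big)$.
\end{lemma}

\begin{proof}
Outside a finite set, $\varphi=\sum_j\mu_j\mathbf{1}_{[0,t_j)}$ for some points $t_j\in[0,1]$ and a probability vector $\mu$. Fix the points $t_j$ and the value $\sum_j\mu_jt_j=\int\varphi$. The left-hand side is convex in $\mu$. So it is maximised at a vertex of the resulting polytope, where $\mu$ has at most two non-zero entries. Thus we may assume that $\varphi=(1-v)\mathbf{1}_{[0,s)}+v\mathbf{1}_{[0,t)}$ with $s\leq t$.

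The left-hand side is now $(1-m(v))m(s)+m(v)m(t)$. With $\ell(x)\coloneqq x+q(1-x)\in[1,q]$, the right-hand side is $(1-v')m(s)+v'm(t)$, where
\[v'=\frac{v\ell(t)}{v\ell(t)+(1-v)\ell(s)}\geq\frac{v}{v+q(1-v)}=m(v).\qedhere\]
\end{proof}

Let $M$ be a matroid on $E$. A \emph{cover} is a pair $(X,X')$ with $X\cup X'=E$. A \emph{gauge} for a non-empty set $W\subseteq E$ is a function $g:2^E\to[0,1]$ such that:
\begin{enumerate}[label=(G\arabic*)]
\item $g(X)\geq|X\cap W|/|W|$ for every $X$;
\item $(g(X),g(X'))\in\Omega$ for every cover $(X,X')$;
\item $|W|\big(g(X)+g(X')-1\big)\leq r(X)+r(X')-r(E)$ for every cover $(X,X')$.
\end{enumerate}

\begin{lemma}
\label{lem:gauge}
Let $P$ be a tensor product of $M$ and $N$. If $W_0$ has a gauge in $M$, and $W$ is a non-empty $\alpha$-linked set in $(N,\lambda_N)$, then $W_0\times W$ has a gauge in $P$.
\end{lemma}

\begin{proof}
Let $E$ and $F$ be the ground sets of $M$ and $N$, let $g$ be a gauge for $W_0$, and let $n\coloneqq|W|$. For $Y\subseteq F$, define
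\[u(Y)\coloneqq\sqcap(Y,W),\qquad v(Y)\coloneqq r_N(Y\cup W)-n,\qquad e(Y)\coloneqq v(Y)+v(\overline Y)-v(F).\]
The functions $u$ and $v$ are non-decreasing, and $u+v=r_N$. Moreover $u(Y)\geq|Y\cap W|$ and $e(Y)\geq0$, and
\[\lambda_N(Y)=\big(u(Y)+u(\overline Y)-n\big)+e(Y),\]
where the bracket is non-negative. Let $h(Y)\coloneqq\min\{1,(u(Y)+e(Y)/2)/n\}$. Then $h(Y)\geq|Y\cap W|/n$.

We first show that $(a,b)\coloneqq(h(Y),h(Y'))$ lies in $\Omega$ for every cover $(Y,Y')$ of $F$. This is clear if $a=1$ or $b=1$. Otherwise, let $p\coloneqq|Y\cap W|/n$, so that $1-a\leq1-p$ and $1-b\leq p$. Then
\[n(a+b-1)\geq u(Y)+u(\overline Y)-n+\tfrac12e(Y)\geq\tfrac12\lambda_N(Y)\geq\tfrac{\alpha n}2p(1-p)\geq\tfrac{\alpha n}2(1-a)(1-b).\]

For $Z\subseteq E\times F$ and $x\in E$, let $Z_x\coloneqq\{y:(x,y)\in Z\}$. Let $h_Z$, $u_Z$, and $v_Z$ be the functions on $E$ that send $x$ to $h(Z_x)$, $u(Z_x)$, and $v(Z_x)$. We show that
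\[g^*(Z)\coloneqq\int_0^1g(\{h_Z>t\})\,dt\]
is a gauge for $W_0\times W$. By (G1) for $g$, the value $g^*(Z)$ is at least the mean of $h_Z$ on $W_0$. This gives (G1) for $g^*$.

For (G2), let $(Z,Z')$ be a cover. Write $\varphi(t)\coloneqq g(\{h_Z>t\})$ and $\psi(t)\coloneqq g(\{h_{Z'}>t\})$. Suppose that $0\leq t<s\leq1$. If $h_Z(x)\leq t$, then $1-h_{Z'}(x)\leq m(t)<m(s)$, since $(h_Z(x),h_{Z'}(x))\in\Omega$. So $\{h_Z>t\}$ and $\{h_{Z'}>1-m(s)\}$ cover $E$, and (G2) for $g$ gives $1-\psi(1-m(s))\leq m(\varphi(t))$. The step function $\tilde\varphi(s)\coloneqq\min_{t<s}\varphi(t)$ is non-increasing, and is at most $\varphi$ outside a finite set. By Lemma~\ref{lem:logistic},
\[1-g^*(Z')=\int_0^1\big(1-\psi(1-m(s))\big)m'(s)\,ds\leq\int_0^1m(\tilde\varphi(s))\,m'(s)\,ds\leq m(g^*(Z)).\]
This is (G2) for $g^*$.

For (G3), define $\hat r(f)\coloneqq\int_0^\infty r_M(\{f>t\})\,dt$ for $f:E\to\mathbb{R}_{\geq0}$. By the greedy algorithm, $\hat r(f)$ is the maximum $f$-weight of a basis of $M$. So $\hat r$ is monotone and sublinear, and $\hat r(f+c)=\hat r(f)+c\,r_M(E)$ for constants $c\geq0$.

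Let $B$ be any basis of $M$, and let $K\coloneqq E\times W$. Comparing ranks shows that the restriction of $P$ to $B\times F$ is the direct sum of the copies $\{x\}\times F$ of $N$. Also $r_P(K)=n|B|$. Intersecting $Z$ and $K$ with $B\times F$ therefore gives
\[\sqcap(Z,K)\geq\sum_{x\in B}u_Z(x)\quad\text{and}\quad r_P(Z\cup K)-r_P(K)\geq\sum_{x\in B}v_Z(x).\]
Maximise each inequality over $B$ separately, and add them, to obtain
\begin{equation}
\label{eq:rank}
r_P(Z)\geq\hat r(u_Z)+\hat r(v_Z).
\end{equation}
Now let $(Z,Z')$ be a cover, and let $f\coloneqq v_Z+v_{Z'}-v(F)$. Since $v$ is non-decreasing, $f(x)$ is at least $e(Z_x)$ and at least $e(Z'_x)$. Also $\hat r(f)\leq\hat r(v_Z)+\hat r(v_{Z'})-v(F)r_M(E)$. By \eqref{eq:rank},
\[n\hat r(h_Z)+n\hat r(h_{Z'})\leq\hat r(u_Z)+\hat r(u_{Z'})+\hat r(f)\leq r_P(Z)+r_P(Z')-v(F)r_M(E).\]
As $h_Z+h_{Z'}\geq1$, the sets $\{h_Z>t\}$ and $\{h_{Z'}>1-t\}$ cover $E$ for all but finitely many $t\in[0,1]$. Integrating (G3) for $g$ over these covers gives
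\[|W_0|\big(g^*(Z)+g^*(Z')-1\big)\leq\hat r(h_Z)+\hat r(h_{Z'})-r_M(E).\]
Since $P$ has rank $(n+v(F))r_M(E)$, the last two inequalities imply (G3) for $g^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
For the lower bound we may assume that $\tau>1$. Choose $\alpha$ and $\alpha$-linked sets $W_i$ such that $W\coloneqq\prod_iW_i$ satisfies $\tau=\alpha|W|$. In the one-element matroid of rank $1$, the function $X\mapsto|X|$ is a gauge for the ground set. Starting from this matroid and applying Lemma~\ref{lem:gauge} $d$ times, we obtain a gauge $g$ for $W$ in $P$.

By Fact~\ref{fact:balanced}, every branch-decomposition displays a set $Z$ that contains a fraction $p\in[\frac13,\frac23]$ of $W$. Let $s\coloneqq g(Z)+g(\overline Z)-1$. By (G1), $1-g(Z)\geq1-p-s$ and $1-g(\overline Z)\geq p-s$. If $s\leq\frac13$, then (G2) gives
\[s\geq\tfrac\alpha2(1-p-s)(p-s)\geq\tfrac\alpha2\big(\tfrac29-s\big).\]
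So $s\geq2\alpha/27>\alpha/14$ in all cases. By (G3), $\lambda_P(Z)\geq s|W|\geq\tau/14$.

For the upper bound, first let $P$ be a tensor product of two matroids $M$ and $N$, on $E$ and $F$. The complement of $X\times Y$ is $(\overline X\times F)\cup(E\times\overline Y)$. By submodularity, its rank is at most $r(\overline X)r(F)+r(E)r(\overline Y)-r(\overline X)r(\overline Y)$. Hence
\begin{align*}
\lambda_P(X\times Y)&\leq r(X)r(Y)-\big(r(X)-\lambda_M(X)\big)\big(r(Y)-\lambda_N(Y)\big)\\
&\leq\lambda_M(X)r(Y)+r(X)\lambda_N(Y).
\end{align*}
By induction on $d$, every box $X$ in a tensor product of $d$ matroids has $\lambda_P(X)\leq\cost(X)$. Also $\lambda_P(Z)\leq r_P(X)=\vol(X)$ for $Z\subseteq X$. So Theorem~\ref{thm:upper} applies.
\end{proof}

\section{Application to Product Inequalities}
\label{sec:applications}

This section deduces Corollaries~\ref{cor:product} and~\ref{cor:compare}, and gives a consequence for tensor powers.

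\begin{proof}[Proof of Corollary~\ref{cor:product}]
By definition, $\tau(\cS_1,\dots,\cS_d)\geq\prod_iw_{\cS_i}(1)$. For Cartesian products and for matroids, the result now follows from Lemma~\ref{lem:linked} and Theorems~\ref{thm:cartesian} and~\ref{thm:tensor}. Let $*\in\{\boxtimes,\times\}$. We may assume that $G$ and $H$ each have an edge, so $w_{G^*}(1)\geq1$. By Lemmas~\ref{lem:linked} and~\ref{lem:compare}, $\rw(G)\leq14w_{G^*}(1)+2\leq16w_{G^*}(1)$. The same holds for $H$, and Theorem~\ref{thm:kronecker} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compare}]
Let $*\in\{\boxtimes,\times\}$. By Lemma~\ref{lem:compare}, every $\alpha$-linked set in $G^*$ is $\frac\alpha2$-linked in $G^\square$, and likewise for $H$. So $\tau(G^*,H^*)\leq2\tau(G^\square,H^\square)$. Now apply Theorem~\ref{thm:two}.
\end{proof}

In a connected matroid of rank $r\geq2$, every basis is $\frac2r$-linked. Theorem~\ref{thm:tensor} therefore shows that the tensor powers of such a matroid have branch-width linear in their rank:

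\begin{corollary}
If $M$ is a connected matroid of rank $r\geq2$, then every tensor product $P$ of $d$ copies of $M$ satisfies $\frac17r^{d-1}-1\leq\bw(P)\leq r^d$.
\end{corollary}

Two questions remain. The dependence on $d$ is optimal in Theorems~\ref{thm:cartesian} and~\ref{thm:tensor}, but we have not shown this for Theorem~\ref{thm:kronecker}.

\begin{question}
Can the factor $d$ in Theorem~\ref{thm:kronecker} be replaced by an absolute constant?
\end{question}

Kaul \cite{Kaul} also proved \eqref{eq:kaul} for pathwidth, whose dense counterpart is linear rank-width.

\begin{question}
Does the first part of Corollary~\ref{cor:product} hold for linear rank-width?
\end{question}

\end{document}
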